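\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\js}{\langle t-r\rangle}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lessapprox}

\begin{document}
\title{Global Solutions of the Oldroyd-B System\\ Uniformly in the Weissenberg Number\\ and the Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incompressible Oldroyd-B system without stress diffusion in two and three dimensions. It has two dissipative mechanisms, solvent viscosity and stress relaxation. Global solutions for general small data were known when at least one of them has a fixed positive size, and the admissible data shrink with that size. We prove global existence for all small, smooth and localized data, with a threshold independent of both the viscosity $\mu\in[0,1]$ and the relaxation rate $a\in[0,1]$. The initial stress is not required to come from a deformation. We also justify the joint limit of infinite Weissenberg number and vanishing viscosity, uniformly for all time. The proof uses techniques of Cai, Lei, Lin and Masmoudi for combining vector fields with a dissipation that breaks the scaling.
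\end{abstract}

\section{Introduction}

A polymer solution stores elastic energy when it is deformed, and it forgets the deformation after a relaxation time. The standard model for such a fluid is the Oldroyd-B system \cite{Old}
\begin{equation}\label{OB}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+\nabla\cdot\tau,\\
\partial_t\tau+u\cdot\nabla\tau+a\tau=\nabla u\,(I+\tau)+(I+\tau)\nabla u^\top,\\
\nabla\cdot u=0,
\end{cases}
\end{equation}
which we consider in $\mathbb R^d$, $d=2,3$. Here $u$ is the velocity, $p$ the pressure and $\tau$ the symmetric elastic stress. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla\cdot\tau)_i=\partial_j\tau_{ij}$. The speed of shear waves is normalized to one. The constant $\mu$ is the solvent viscosity, and the relaxation rate $a$ is the reciprocal of the Weissenberg number.

For $\mu=0$, \eqref{OB} is the upper convected Maxwell model. If $a=0$ and
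\begin{equation}\label{compat}
I+\tau=FF^\top,\quad F\text{ the gradient of a volume preserving deformation},
\end{equation}
then \eqref{OB} is Hookean viscoelasticity for $\mu>0$ and Hookean elastodynamics for $\mu=0$. Elastodynamics is thus the formal limit of \eqref{OB} at infinite Weissenberg and Reynolds numbers. Our goal is a small data theory that is uniform up to this limit.

\subsection{A Review of Related Results}

For fixed $a,\mu>0$, global small solutions go back to Guillop\'e and Saut \cite{GS}; see \cite{CM,ZFZ} for critical spaces. For $a=0$ and fixed $\mu>0$, they were constructed by Lin, Liu and Zhang \cite{LLZ} under \eqref{compat}. This condition was removed by Zhu \cite{Zhu} in three dimensions and by Chen and Zhu \cite{CZ} in two. For inviscid fluids with a fixed fading memory we refer to \cite{Kim,RHN}. Zi \cite{Zi} treated the vanishing viscosity limit for analytic data at a fixed Weissenberg number. In all of these works the solution is controlled by dissipation, so the size of the data depends on $a$ or $\mu$.

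The limit $a\to0$ for the Maxwell model was studied locally in time by Wang and Renardy \cite{WR}. Global results at high Weissenberg number are available when a diffusion term is added to the stress equation \cite{CWZZ}. For that model, Cheng, Luo, Yang and Yuan \cite{CLYY} proved a vanishing damping limit uniformly in time.

Without dissipation one has to rely on dispersion. For $a=\mu=0$ and under \eqref{compat}, global existence is due to Sideris and Thomases \cite{ST} in three dimensions. In two dimensions it is due to Lei \cite{Lei}; see also \cite{LSZ,Wang}. Estimates uniform in $\mu$ were obtained by Kessenich \cite{Kes} in three dimensions and by Cai, Lei, Lin and Masmoudi \cite{CLLM} in two. These last two papers are the closest to ours. Both assume $a=0$ and \eqref{compat}. As far as we know, no global result uniform in both parameters was available, and the case $a=\mu=0$ was open without \eqref{compat}.

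\subsection{Difficulties and Key Ideas}

We use two techniques from \cite{CLLM}. One keeps the scaling vector field even though the dissipation does not commute with it, and absorbs each commutator by the dissipation one level below. Weighted estimates of Klainerman--Sideris type \cite{KS} are proved with a loss of derivatives, which is harmless at low order. We also use Alinhac's ghost weight \cite{Ali}, placed only where an unweighted estimate can pay for the error it creates. Relaxation adds three difficulties.

First, it destroys \eqref{compat}, on which the null structure in \cite{CLLM} rests. The stress acquires a part that does not propagate. In Lagrangian coordinates this part is an internal variable $B$ obeying an ordinary differential equation. We put the ghost weight on $B$ alone. The weight then never meets the viscosity, and its error is paid for by the unweighted relaxation. No weight is needed on the waves, because in these coordinates they interact with each other only at cubic order.

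Second, general data leave a residual stress near the origin, which does not decay before time $1/a$. We choose the reference configuration so that this stress is in equilibrium. We then integrate by parts in time until every cubic term contains a time derivative. Near the origin, the scaling field converts that derivative into a factor $1/t$.

Third, for $t\gg1/a$ the dynamics is parabolic, and the weighted estimates fail. The usual dissipative argument needs $|\nabla(u,\tau)|\ll a$, whereas a two-dimensional wave at time $1/a$ still has size $a^{1/2}$. We therefore run the hyperbolic argument up to a time of order $a^{-1}\log(1/a)$ and show that the two regimes overlap.

Our main result is the following.

\begin{thm}\label{main}
Let $d\in\{2,3\}$. There are an integer $N$ and constants $\eps_0,C>0$ with the following property. Suppose that $\nabla\cdot u_0=0$, that $\tau_0$ is symmetric, and that
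$$\eps:=\sum_{|\alpha|\le N}\|\langle x\rangle^{N+1}\nabla^\alpha(u_0,\tau_0)\|_{L^2}\le\eps_0 .$$
Then for every $(a,\mu)\in[0,1]^2$ the system \eqref{OB} has a unique global solution $(u^{a,\mu},\tau^{a,\mu})\in L^\infty(0,\infty;H^3)$ with data $(u_0,\tau_0)$, and
\begin{equation}\label{T1}
\sup_{t\ge0}\|(u^{a,\mu},\tau^{a,\mu})(t)\|_{H^3}\le C\eps .
\end{equation}
There is a symmetric field $\bar\tau$, depending only on $\tau_0$, whose divergence is a gradient and for which
\begin{equation}\label{T2}
\|u^{a,\mu}(t)\|_{L^\infty}\le C\eps(\jt^{-\frac12}+a),\qquad
\|\tau^{a,\mu}(t)-e^{-at}\bar\tau\|_{L^\infty}\le C\eps(\jt^{-\frac15}+a).
\end{equation}
Finally, for every $\mu_0\in[0,1]$,
\begin{equation}\label{T3}
\lim_{(a,\mu)\to(0,\mu_0)}\ \sup_{t\ge0}\big\|(u^{a,\mu},\tau^{a,\mu}-e^{-at}\bar\tau)-(u^{0,\mu_0},\tau^{0,\mu_0}-\bar\tau)\big\|_{W^{1,\infty}}=0 .
\end{equation}
\end{thm}

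\begin{remark}
The pair $(0,e^{-at}\bar\tau)$ solves \eqref{OB} exactly, so the correction in \eqref{T3} is needed. For small localized deformations in \eqref{compat}, and in particular for $\tau_0=0$, one has $\bar\tau=0$. In that case \eqref{T3} with $\mu_0=0$ is convergence to elastodynamics for all time.
\end{remark}

\begin{remark}
The Weissenberg and Reynolds numbers formed with the velocity of the flow are of order $\eps/a$ and $\eps/\mu$. Both may be arbitrarily large. We have not tried to optimize $N$ or the rates in \eqref{T2}.
\end{remark}

Section 2 reformulates the system and states the a priori estimates. Section 3 treats the linear system, the pressure and the nonlinear terms. Section 4 contains the energy estimates and the proof of the theorem.

\section{The Equations and Their Basic Properties}

We assume $a,\mu\in(0,1]$ until Subsection 4.4. No implicit constant depends on $a$, $\mu$, $\eps$ or $t$. A small $\delta>0$ will be fixed later, and $s=1-\delta$.

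\subsection{The Equations of Motion}

Let $\PP$ be the Leray projection. For a matrix field $M$ put
$$\cT M=\nabla\Delta^{-1}\PP\nabla\cdot M,\qquad \cR M=\Delta^{-1}\partial_i\partial_jM_{ij}.$$
These operators and $\nabla^2\Delta^{-1}$ are bounded on $L^2(\langle x\rangle^{2\gamma}dx)$ for $|\gamma|<1$, since the weight belongs to $A_2$ \cite[Chapter V]{Stein}. Let $\Lambda=\{\nabla,\Omega_{ij},x\cdot\nabla\}$, where $\Omega_{ij}=x_i\partial_j-x_j\partial_i$.

\begin{lem}\label{static}
There are a volume preserving diffeomorphism $X_0=\mathrm{id}+Y_0$ and a symmetric field $\bar\tau$, depending only on $\tau_0$, such that
$$\PP\nabla\cdot\bar\tau=0,\qquad (I+\tau_0)\circ X_0=\nabla X_0(I+\bar\tau)\nabla X_0^\top,$$
and $\|\langle x\rangle^s\Lambda^\alpha(\nabla Y_0,\bar\tau)\|_{L^2}+\|\Lambda^\alpha Y_0\|_{L^6\cap L^\infty}\lesssim\eps$ for $|\alpha|\le N-4$.
\end{lem}

\begin{proof}
We look for $\Phi=X_0^{-1}$. By the Piola identity it suffices to solve
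$$\nabla\cdot\big(\nabla\Phi(I+\tau_0)-\pi\cof\nabla\Phi\big)=0,\qquad\det\nabla\Phi=1,$$
and to define $\bar\tau$ by the second formula of the lemma. With $M=\nabla\Phi-I$, these equations follow from
$$M=-\cT\Psi+\nabla^2\Delta^{-1}\rho,\qquad\pi=\cR\Psi+\rho,$$
where $\Psi=\tau_0+M\tau_0-\pi(\cof(I+M)-I)$ and $\rho=1+\tr M-\det(I+M)$. The space with norm $\sum_{|\alpha|\le N}\|\langle x\rangle^s\Lambda^\alpha\cdot\|_{L^2}$ is an algebra on which these multipliers are bounded. The contraction principle gives a solution $(M,\pi)$ of size $\eps$, and $M$ is a gradient. By Sobolev's inequality, $\Lambda^\alpha(\Phi-\mathrm{id})$ is $O(\eps)$ in $L^6\cap L^\infty$ for $|\alpha|\le N-2$. Hence $\Phi$ is a diffeomorphism, and the chain rule gives the stated bounds.
\end{proof}

For $\mu>0$ the local theory of \eqref{OB} is classical \cite{GS,CM}. The solution continues, with its Sobolev regularity, as long as its $H^3$ norm is bounded. The same energy argument works with $\Lambda$ in place of $\nabla$, since the commutators of $\Lambda$ with $\nabla$ and $\Delta$ have constant coefficients. It shows that $\Lambda^\alpha(u,\tau)$ stays in $L^2$ for $|\alpha|\le N$ as long as this holds boundedly for $|\alpha|\le8$. This justifies the computations below.

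Let $X(t,y)=y+Y(t,y)$ be the flow of $u$ with $X(0)=X_0$. From here to the end of Subsection 4.2, derivatives and multipliers act in $y$ unless marked otherwise, $r=|y|$, $\omega=y/r$, and $p$ stands for $p\circ X$. Define
$$V=\partial_tY,\qquad F=I+G=\nabla X,\qquad A=I+B=F^{-1}\big((I+\tau)\circ X\big)F^{-\top}.$$
We write $[G^n]$ for any polynomial in $G$ that vanishes to order $n$ at $0$. Since $\det F=1$, we have $\tr G=[G^2]$ and
$$\Theta:=F^{-1}F^{-\top}-I=-G-G^\top+\Theta_2,\qquad\Theta_2=[G^2].$$
The system \eqref{OB} becomes
\begin{equation}\label{Lag}
\begin{cases}
\partial_tV=\nabla\cdot(FA-p\cof F)+\mu\nabla\cdot\big(\nabla V(I+\Theta)\big),\\
\partial_tB+aB=a\Theta,\qquad\det F=1.
\end{cases}
\end{equation}
In terms of the averaging operator $\cA\phi(t)=a\int_0^te^{-a(t-t')}\phi(t')\,dt'$, we have
$$B=b+\widetilde B,\qquad b=e^{-at}\bar\tau,\qquad\widetilde B=\cA\Theta .$$

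\subsection{Null Structure and Reformulation of the System}

Put $\cR_XM=(\cR(M\circ X^{-1}))\circ X$. The next lemma shows that the pressure has no term linear in the waves.

\begin{lem}
We have $p=p^\flat+\widetilde p$, where $p^\flat=\cR_X(FbF^\top)$, $\widetilde p=\cR_X\widetilde f$, and
\begin{equation}\label{ftilde}
\widetilde f=GG^\top-V\otimes V+\cA[G^2]+[G]\,\cA[G].
\end{equation}
In the last term, $\cA[G]$ is a combination of entries of $\cA G$ and $\cA[G^2]$.
\end{lem}

\begin{proof}
By \eqref{OB}, $p=\cR_X(FAF^\top-I-V\otimes V)$. The operator $\cR_X$ annihilates every field whose columns are divergence free in $x$, and also its transpose. Since $\nabla_x\cdot(F\zeta)=\nabla_y\cdot\zeta$, this applies to $G$ and to $F\,\cA(G-(\tr G)I)$. Subtract the first field, add the second, and do the same with their transposes.
\end{proof}

The entries of $GG^\top-V\otimes V$ are null forms $\nabla Y_i\cdot\nabla Y_j-\partial_tY_i\partial_tY_j$. The constraint expresses $\tr G$ through $2\times2$ minors of $G$, which are null forms as well.

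Next we extract the waves. Set
$$N_0=GB-p(\cof F-I),\qquad n=N_0+\cA\Theta_2,$$
$$N_1=\mu\nabla V\,\Theta,\qquad N_2=(\partial_t+a)N_0+a\Theta_2,$$
and
$$v=\PP V,\qquad g=(1-\cA)\cT G,\qquad h=g+\cT n .$$
We have $\cT G=\nabla\PP Y$, $\cT G^\top=\cT b=0$ and $(\partial_t+a)(1-\cA)=\partial_t$. Applying $\PP$ to \eqref{Lag} therefore gives two forms of the same system:
\begin{align}
\partial_tv-\mu\Delta v-\nabla\cdot g&=\nabla\cdot\cT(n+N_1),&\partial_tg+ag-\nabla v&=0,\label{W1}\\
\partial_tv-\mu\Delta v-\nabla\cdot h&=\nabla\cdot\cT N_1,&\partial_th+ah-\nabla v&=\cT N_2 .\label{W2}
\end{align}
The source in \eqref{W1} is a divergence. This lets us work at the level of potentials, as in \cite{CLLM}. In \eqref{W2}, every source term contains a time derivative or a factor $a$. The original unknowns are recovered from
\begin{equation}\label{rec}
\begin{gathered}
G=g+J+\nabla^2\Delta^{-1}\tr G,\qquad J=\cA\cT G=a\int_0^tg\,dt',\\
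\widetilde B=-J-J^\top+\cA\big(\Theta_2-2\nabla^2\Delta^{-1}\tr G\big).
\end{gathered}
\end{equation}

\subsection{Commutation Properties}

Let $Z$ be any of $\partial_t$, $\partial_i$, the rotations, and $S=t\partial_t+r\partial_r$. Rotations act on vectors and matrices as Lie derivatives. On $Y$ only, we replace $S$ by $S-1$. We write $\phi_\alpha=Z^\alpha\phi$, so that $G_\alpha=\nabla Y_\alpha$ and $V_\alpha=\partial_tY_\alpha$. Put
$$|\phi|_j=\sum_{|\alpha|\le j}|\phi_\alpha|,\qquad\|w\phi\|_j=\big\|w|\phi|_j\big\|_{L^2}\quad\text{for a weight }w .$$
The fields $Z$ commute with $\PP,\cT,\cR$, and they obey the Leibniz rule for products, transposes, $\cof$ and $\det$. When $S+1$ is applied to the equations, the only commutators come from the dissipative terms:
\begin{equation}\label{comm}
\mu\Delta v\ \longmapsto\ \mu\Delta(S-1)v,\qquad ah\ \longmapsto\ a(S+1)h .
\end{equation}
Also $\partial_t\cA=a(1-\cA)$ and $S\cA=\cA S+\cA-\cA^2$. Therefore
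\begin{equation}\label{avg}
|\cA\phi|_j(t)\lesssim a|\phi|_j(t)+a\int_0^te^{-a(t-t')/2}|\phi|_j(t')\,dt' .
\end{equation}
In particular, $\cA$ preserves bounds of the form $\jt^{-\gamma}$ with $\gamma<1$.

\subsection{The A Priori Estimates}

Let $K$ be a large even integer, $\ell=K/2+6$, $N=2K+20$ and $\eps_1=\eps^{1/2}$. Define
$$\cM(t)=\eps+\sup_{t'\le t}\|(V,G,B)(t')\|_K,\qquad T_*=La^{-1}\log(e/a).$$
The constants are chosen in the order $L,K,\delta,\eps_0$. For $t\le T_*$ we have
\begin{equation}\label{at}
a\jt\lesssim\log(2+t).
\end{equation}
At $t=0$, each time derivative costs at most two space derivatives by \eqref{OB}. Hence $\cM(0)\lesssim\eps$.

We assume that on some interval $[0,T]$ with $T\le T_*$,
\begin{equation}\label{boot}
\begin{gathered}
|Y|_\ell\le\eps_1,\qquad|(V,G)|_\ell\le\eps_1\jt^{-\frac12},\qquad\|(\widetilde B,\widetilde f)\|_\ell\le\eps_1\jt^{-\frac34},\\
|\nabla V|_\ell\le\eps_1\big(\jt^{-\frac12}\js^{-1}+\jt^{-1}\big).
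\end{gathered}
\end{equation}
This holds for small $T$. The two main estimates are as follows.

\begin{prop}\label{high}
Under \eqref{boot}, for $t\le T$,
$$\cM(t)^2+\int_0^t\big(\mu\|\nabla V\|_K^2+\|\langle t'-r\rangle^{-1}B\|_K^2\big)dt'\lesssim\eps^2\jt^{2\delta}.$$
\end{prop}

\begin{prop}\label{low}
Under \eqref{boot}, the bounds \eqref{boot} hold with $C\eps$ in place of $\eps_1$. Moreover, $\|(V,G,B)\|_\ell\lesssim\eps$ and $|Y|_\ell\lesssim\eps\jt^{-1/5}$ for $t\le T$, and
\begin{equation}\label{late}
\|\nabla_x(u,\tau)(t)\|_{L^\infty}\lesssim\eps a\qquad\text{for }T_*/2\le t\le T .
\end{equation}
\end{prop}

\section{Estimates for the Waves and the Pressure}

\subsection{Sobolev-type Inequalities}

Put $\vartheta=\min(1,\jr/\jt)$. The first three estimates below are variants of those in \cite{KS,LSZ}.

\begin{lem}
For $\gamma\in\mathbb R$ and $0\le\theta<1$,
\begin{gather}
\jr^{\frac12+\gamma}|\phi|\lesssim\|\jr^\gamma\phi\|_3,\qquad\jr^{\frac12}\js|\phi|\lesssim\|\js\phi\|_3,\label{S1}\\
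\jr^{\frac12}\js^{\frac12}|\phi|\lesssim\|\phi\|_3+\|\js\nabla\phi\|_3,\label{S2}\\
\|\jr^{-\theta}\phi\|_0\lesssim\jt^{-\theta}\big(\|\phi\|_0+\|\js\nabla\phi\|_0\big),\label{S3}\\
|\partial_t\phi|\lesssim\vartheta|\phi|_1 .\label{S4}
\end{gather}
\end{lem}

\begin{proof}
For $r\ge1$, integrate $\partial_r(w|\phi|^2)$ along rays with $w=\jr^{2\gamma}$, $\js^2$ or $\js$, and use the Sobolev inequality on the sphere. This gives \eqref{S1} and \eqref{S2} in that region. For $r\le1$, \eqref{S1} is the usual Sobolev inequality.

Let $\psi$ be $\phi$ cut off to $r\le\jt/2$ at scale $\jt$. Each of $\|\nabla\psi\|_{L^2}$ and $\|\nabla^2\psi\|_{L^2}$ gains a factor $\jt^{-1}$. Then \eqref{S2} for $r\le1$ follows from $\|\psi\|_{L^\infty}^2\lesssim\|\psi\|_{H^2}\|\nabla\psi\|_{H^1}$. Hardy's inequality $\|r^{-\theta}\psi\|_{L^2}\lesssim\|\psi\|_{L^2}^{1-\theta}\|\nabla\psi\|_{L^2}^\theta$ gives \eqref{S3}. Finally, \eqref{S4} follows from $t\partial_t=S-r\partial_r$.
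\end{proof}

\subsection{Estimates for the Damped Wave System}

Let $W=(v,h)$ be any solution of
\begin{equation}\label{lin}
\partial_tv-\mu\Delta v-\nabla\cdot h=f_1,\qquad\partial_th+ah-\nabla v=f_2,
\end{equation}
in which the rows of $h$ are gradients. Write $f=(f_1,f_2)$ and $\widehat W_j=\sum_{|\alpha|\le j}|\widehat{Z^\alpha W}|$.

\begin{lem}\label{semi}
Let $\kappa(\xi)=a/20$ for $|\xi|\ge a$, and $\kappa(\xi)=0$ otherwise. Then
$$\widehat W_j(t,\xi)\lesssim e^{-\kappa t}\widehat W_j(0,\xi)+\int_0^te^{-\kappa(t-t')}\widehat f_j(t',\xi)\,dt' .$$
\end{lem}

\begin{proof}
Work with one row, and write $\lambda=|\xi|$ and $\hat h=i\xi\eta/\lambda$. The homogeneous system reads $\hat v'=-\mu\lambda^2\hat v-\lambda\eta$ and $\eta'=\lambda\hat v-a\eta$. For $\lambda\ge a$, the form
$$\mathcal L=|\hat v|^2+|\eta|^2-\frac a{2\lambda}\mathrm{Re}(\hat v\bar\eta)$$
satisfies $\mathcal L'\le-D$ with $D=\mu\lambda^2|\hat v|^2+\frac a4(|\hat v|^2+|\eta|^2)$, and $D\ge\frac a5\mathcal L$. For $\lambda<a$, omit the cross term and take $D=\mu\lambda^2|\hat v|^2+a|\eta|^2$.

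For $Z^\alpha W$, the commutators \eqref{comm} add terms of size $D_\alpha^{1/2}D_\beta^{1/2}$ with $|\beta|<|\alpha|$. Half of the dissipation absorbs them in the sum $\sum\varsigma^{|\alpha|}\mathcal L_\alpha$, provided that $\varsigma>0$ is small.
\end{proof}

The next lemma is the analogue of the viscous weighted estimate in \cite{CLLM}.

\begin{lem}\label{KSlem}
We have
$$\|\js\nabla W\|_j+\mu t\|\Delta v\|_j\lesssim\|W\|_{j+2}+t\|f\|_{j+1}+at\|h\|_{j+1}.$$
\end{lem}

\begin{proof}
Move $ah$ into $f_2$. By \eqref{comm} and induction on $j$, it suffices to treat $j=0$ with the right side replaced by $R=\|W\|_2+t\|f_1\|_0+t\|f_2\|_1$. We use the identity
\begin{equation}\label{scal}
t\frac d{dt}\langle\phi,\psi\rangle=\langle S\phi,\psi\rangle+\langle\phi,S\psi\rangle+d\langle\phi,\psi\rangle
\end{equation}
for the $L^2$ product. Put $M=(1-\mu^2\Delta)^{-1/2}$ and $D=\mu t(\|\Delta v\|_0+\|M\Delta h\|_0)$.

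The energy identity for $\nabla W$ is
$$\mu\|\Delta v\|_0^2=-\frac12\frac d{dt}\|\nabla W\|_{L^2}^2-\langle f,\Delta W\rangle.$$
Multiply it by $\mu t^2$ and use \eqref{scal} together with $\|M^{-1}\phi\|_0\lesssim\|\phi\|_1$. This gives $(\mu t\|\Delta v\|_0)^2\lesssim RD$. Since $\nabla\nabla\cdot h=\Delta h$, we also have
\begin{align*}
\|M\Delta h\|_0^2={}&\|M\Delta v\|_0^2-\frac d{dt}\langle M\Delta v,M\nabla\cdot h\rangle\\
&-\langle M\nabla(\mu\Delta v+f_1),M\Delta h\rangle+\langle M\Delta v,M\nabla\cdot f_2\rangle .
\end{align*}
Multiply this by $\mu^2t^2$. The operators $\mu M\nabla$ and $[S,M]M^{-1}$ are uniformly bounded. Using \eqref{scal} again, we find $D^2\lesssim RD+\mu t\|\Delta v\|_0D$. Hence $D\lesssim R$.

Now regard $\mu\Delta v$ as a source. We have $r\partial_rh=r(\nabla\cdot h)\otimes\omega+O(|h|_1)$ and $r\nabla v=r\partial_rv\otimes\omega+O(|v|_1)$. Multiplying \eqref{lin} by $t$ and using $t\partial_t=S-r\partial_r$, we get
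$$\big\|(t\pm r)\big(\nabla v\pm(\nabla\cdot h)\otimes\omega\big)\big\|_0\lesssim R .$$
Finally, $\|\js\nabla h\|_0\lesssim\|\js\nabla\cdot h\|_0+\|h\|_0$ by integration by parts.
\end{proof}

\subsection{Estimates for the Pressure and the Nonlinear Terms}

From now on we assume \eqref{boot}. Lemma \ref{static} and \eqref{S1} give
\begin{equation}\label{bb}
\|\jr^{\frac34}b\|_K+\sup\jr^{\frac54}|b|_K\lesssim\eps e^{-at/2}.
\end{equation}
Let $q=8$ if $d=2$, and $q=6$ if $d=3$. Since $\|Y_\alpha(t)-Y_\alpha(0)\|_{L^2}\le t\cM$ for $|\alpha|\le K$, the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{Yq}
\big\||Y|_K\big\|_{L^q}\lesssim\jt^{\frac14}\cM .
\end{equation}

\begin{lem}\label{pres}
We have
$$\|p\|_K\lesssim\jt^{\frac14}\cM,\qquad\|\vartheta p\|_K\lesssim\jt^{-\frac12}\cM,\qquad|(B,p)|_{K/2+1}\lesssim\eps_1\vartheta^{-1}\jt^{-1}.$$
\end{lem}

\begin{proof}
The chain rule reads $Z(\phi\circ X)=(Z\phi)\circ X+ZY\cdot(\nabla\phi)\circ X$. Iterate it and its inverse. In each resulting product, at most one factor has order above $K/2+1$. So each of $|\phi\circ X|_j$ and $|\phi|_j\circ X$ is bounded by a constant times the other for $j\le\ell$. For $j=K$, one must add $|Y|_K$ times the same quantity at order $K/2+1$.

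Let $w=1$ or $w=\jr^{3/4}$. Then $w\circ X\approx w$, and $\cR$ is bounded with the weight $w$. By \eqref{Yq}, H\"older's inequality and Sobolev's inequality,
\begin{equation}\label{RX}
\|w\cR_XM\|_\ell\lesssim\|wM\|_\ell,\qquad\|w\cR_XM\|_K\lesssim\|wM\|_K+\jt^{\frac14}\cM\|wM\|_\ell .
\end{equation}
From \eqref{ftilde}, \eqref{avg} and \eqref{boot} we get $\|\widetilde f\|_K\lesssim\jt^{-1/2}\cM$. Using \eqref{bb}, \eqref{RX} and \eqref{boot}, we obtain
$$\|\widetilde p\|_K\lesssim\jt^{-\frac12}\cM,\qquad\|\jr^{\frac34}p^\flat\|_K\lesssim\jt^{\frac14}\cM .$$
Since $\vartheta\le(\jr/\jt)^{3/4}$, the first two claims follow. By \eqref{S1} and the first part of \eqref{RX},
$$|(B,p)|_{K/2+1}\lesssim\eps\jr^{-\frac54}+\eps_1\jr^{-\frac12}\jt^{-\frac34}.$$
This gives the third claim.
\end{proof}

\begin{lem}\label{prod}
Let $R$ be a product of one entry of $B_{\beta_0}$ or $p_{\beta_0}$ with entries of $G_{\beta_1},\dots,G_{\beta_m}$. Suppose that $m\ge1$, $\sum|\beta_i|\le K$, and $|\beta_i|\le K-1$ for each $i$. Then $\|R\|_0\lesssim\eps_1\cM$ and
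$$\|\partial_tR\|_0\lesssim\eps_1(a+\jt^{-1})\cM+\eps_1\jt^{-\frac12}\|\js^{-1}B\|_{K-1}.$$
\end{lem}

\begin{proof}
At most one factor has order above $K/2$. The bound for $R$ follows from \eqref{boot} and Lemma \ref{pres}. For $\partial_tR$ there are three cases.

If $|\beta_0|\le K/2$, then \eqref{S4} gives
$$|\partial_tR|\lesssim\vartheta|(B,p)|_{K/2+1}|G|_K\lesssim\eps_1\jt^{-1}|G|_K.$$
If the factor of high order is $p_{\beta_0}$, then $|\partial_tR|\lesssim\eps_1\jt^{-1/2}\vartheta|p|_K$, and Lemma \ref{pres} applies. If it is $B_{\beta_0}$, the second equation of \eqref{Lag} gives
$$|\partial_tR|\lesssim a\eps_1|(B,G)|_K+|B|_{K-1}|\nabla V|_\ell,$$
and we use the last line of \eqref{boot}.
\end{proof}

\section{Energy Estimates}

\subsection{Higher-order Energy Estimate}

We prove Proposition \ref{high}. Let $|\alpha|\le K$. By the Leibniz rule,
$$Z^\alpha(FA-I-p\cof F)=G_\alpha A+FB_\alpha-p_\alpha\cof F-p\cof'(F)G_\alpha+R_\alpha,$$
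where $R_\alpha$ is a sum of products of the kind in Lemma \ref{prod}. This includes $\alpha=0$, for which $R_0=-GB+p\cof'(F)G$. The map $\cof'(F)$ is symmetric, because it is the Hessian of the determinant.

Put $H=G+G^\top+B$ and
\begin{align*}
e_\alpha=\int\Big(&\tfrac12|V_\alpha|^2+\tfrac12G_\alpha A:G_\alpha+FB_\alpha:G_\alpha+\tfrac14|B_\alpha|^2\\
&-\tfrac12p\cof'(F)G_\alpha:G_\alpha+R_\alpha:G_\alpha\Big)dy .
\end{align*}
Test the differentiated momentum equation with $V_\alpha$, and use $\nabla V_\alpha=\partial_tG_\alpha$. We obtain
\begin{equation}\label{ea}
\frac{de_\alpha}{dt}=\mathcal V_\alpha+\frac12\int\partial_tB_\alpha:H_\alpha\,dy+I_1+I_2+I_3+I_4 .
\end{equation}
Here $\mathcal V_\alpha$ is the contribution of the viscosity, and
\begin{gather*}
I_1=\int p_\alpha\cof F:\partial_tG_\alpha,\qquad I_2=\int\nabla V\,B_\alpha:G_\alpha,\qquad I_3=\int\partial_tR_\alpha:G_\alpha,\\
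I_4=\int\Big(\tfrac12G_\alpha\partial_tB+G\,\partial_tB_\alpha-\tfrac12\partial_t\big(p\cof'(F)\big)G_\alpha\Big):G_\alpha .
\end{gather*}

\emph{Step 1: the nonlinear terms.} Write $\mathcal G=\|\js^{-1}B\|_K^2$. Since $\partial_tZ^\alpha\det F=0$, the quantity $\cof F:\partial_tG_\alpha$ is a sum of products of at least two factors $G_\beta$. In each product, $\partial_t$ falls on a factor of order at most $K-1$. By \eqref{S4} and \eqref{boot},
$$|\cof F:\partial_tG_\alpha|\lesssim\eps_1\jt^{-\frac12}\vartheta|G|_K.$$
Lemma \ref{pres} now gives $|I_1|\lesssim\eps_1\jt^{-1}\cM^2$.

For $I_2$ we use the last line of \eqref{boot}, and for $I_3$ we use Lemma \ref{prod}. For $I_4$ we use the equation for $B$, \eqref{S4} and Lemma \ref{pres}. Altogether,
\begin{equation}\label{Ii}
\sum|I_i|\lesssim\eps_1(a+\jt^{-1})\cM^2+\eps_1\mathcal G .
\end{equation}

\emph{Step 2: the dissipative terms.} We have $\partial_tB=-aH+a\Theta_2$. By \eqref{comm} and \eqref{boot},
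\begin{gather*}
|\partial_tB_\alpha+aH_\alpha|\lesssim a|H|_{|\alpha|-1}+a\eps_1|G|_K,\\
\big|\mathcal V_\alpha+\mu\|\nabla V_\alpha\|_{L^2}^2\big|\lesssim\mu\|\nabla V_\alpha\|_{L^2}\big(\|\nabla V\|_{|\alpha|-1}+\eps_1\|\nabla V\|_K+\eps_1\jt^{-\frac12}\cM\big).
\end{gather*}
Terms of order $-1$ are understood to be zero. We sum \eqref{ea} with weights $\varsigma^{|\alpha|}$, where $\varsigma$ is small and depends only on $K$. Each commutator is then absorbed by the dissipation of lower order, and
\begin{equation}\label{sum}
\frac d{dt}\sum\varsigma^{|\alpha|}e_\alpha+c\mu\|\nabla V\|_K^2+ca\|H\|_K^2\lesssim\eps_1(a+\jt^{-1})\cM^2+\eps_1\mathcal G .
\end{equation}

\emph{Step 3: the ghost weight.} We have $\int G_\alpha:G_\alpha^\top=\int(\tr G_\alpha)^2$ and $\tr G=[G^2]$. Together with Lemmas \ref{pres} and \ref{prod}, this gives
$$e_\alpha=\tfrac12\|V_\alpha\|_{L^2}^2+\tfrac14\|H_\alpha\|_{L^2}^2+O(\eps_1\cM^2).$$
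This energy controls neither $B$ nor $\mathcal G$. We therefore add, with a small $\nu>0$,
$$\mathcal B=\nu\sum_{|\alpha|\le K}\int e^{\arctan(r-t)}|B_\alpha|^2dy .$$
It satisfies
$$\mathcal B'+c\nu\mathcal G\le C\nu a\|B\|_K\|H\|_K+Ca\eps_1\cM^2.$$
The first term on the right is at most $\frac c2a\|H\|_K^2+C\nu a\mathcal B$. So the unweighted dissipation in \eqref{sum} absorbs it, up to $C\nu a\mathcal B$. The constant $C$ does not depend on $\nu$.

Let $\mathcal E(t)=\eps^2+\sup_{t'\le t}(\|(V,H)\|_K^2+\mathcal B)$. By Korn's inequality, $\cM^2\lesssim\nu^{-1}\mathcal E$. We add the two estimates, integrate in time, and take $\eps_1\ll\nu$. The result is
$$\mathcal E(t)+\int_0^t\big(\mu\|\nabla V\|_K^2+\nu\mathcal G\big)dt'\le C\eps^2+C\Big(\nu+\frac{\eps_1}\nu\Big)\int_0^t\big(a+\langle t'\rangle^{-1}\big)\mathcal E\,dt' .$$
Choose $\nu$ small in terms of $L,K,\delta$, and then $\eps_0$ small. Gronwall's inequality and \eqref{at} prove Proposition \ref{high}. \qed

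\subsection{Lower-order Energy Estimate}

We prove Proposition \ref{low}. Here we may lose a bounded number of derivatives and small powers of $t$. We write $\|\phi\|\la\jt^{-\gamma}$ if
$$\|\phi(t)\|_{K-m}\le C'\eps\jt^{-\gamma+C\delta},$$
where $m$ is independent of $K$ and $\delta$, and $C$ is independent of $\delta$. The same notation is used for weighted and pointwise bounds. Only finitely many losses occur. At the end we choose $K$ so large that all remaining orders exceed $\ell$, and then we choose $\delta$ small. By \eqref{at}, a factor $a$ may be counted as $\jt^{-1}$.

Proposition \ref{high} gives $\|(V,G,B)\|\la1$. Also $|Y|\la1$. To see this, use \eqref{Yq} and Bernstein's inequality for frequencies below $\jt^{-4}$, and use $\|G\|\la1$ for the others. The chain rule in the proof of Lemma \ref{pres} then shows
\begin{equation}\label{plow}
\|\jr^{\frac34}p^\flat\|\la e^{-at/2},\qquad|(b,p^\flat)|\la e^{-at/2}\jr^{-\frac54}.
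\end{equation}
It also shows that $\|\widetilde p\|$ obeys any bound $\la\jt^{-\gamma}$ obeyed by $\|\widetilde f\|$. In particular, $\|\widetilde p\|\la\jt^{-1/2}$.

\emph{Step 1: a first weighted estimate.} By \eqref{scal},
$$t\|\phi(t)\|_0^2\lesssim\int_0^t\big(\|\phi\|_0^2+\|S\phi\|_0^2\big)dt'.$$
We have $|S\js^{-1}|\lesssim\js^{-1}$. So the integral in Proposition \ref{high} yields
$$\mu^{\frac12}\|\nabla V\|+\|\js^{-1}B\|\la\jt^{-\frac12}.$$
Lemma \ref{prod} now gives $\|N_2\|\la\jt^{-1}$.

We claim that $\|N_1\|\la\jt^{-1}$ as well. If the factor $\nabla V$ has high order, the other factors are $O(\jt^{-1/2})$ by \eqref{boot}. If it has low order, it is $O(\jt^{-1})$ for $r\le t/2$ by \eqref{boot}. For $r\ge t/2$ we have $|G|\la\jt^{-1/2}$ by \eqref{S1}. This proves the claim.

Apply Lemma \ref{KSlem} to \eqref{W2}, with $W=(v,h)$. We get $\|W\|+\|\js\nabla W\|\la1$. By \eqref{S2} and \eqref{S3},
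\begin{equation}\label{Wr}
|W|\la\jr^{-\frac12}\js^{-\frac12},\qquad\|\jr^{-s}W\|\la\jt^{-1},\qquad\|\jr^{-\frac12}W\|\la\jt^{-\frac12}.
\end{equation}

\emph{Step 2: local decay of the strain.} By \eqref{rec},
$$G=h-\cT n+a\int_0^t(h-\cT n)\,dt'+\nabla^2\Delta^{-1}\tr G .$$
Each of $N_0$, $\Theta_2$ and $\tr G$ is linear in $G$ with a coefficient $c$ satisfying $|c|\lesssim\eps_1$ and $|c|_j\lesssim\jt^{C\delta}$. Put $m_j=\|\jr^{-s}G\|_j$ and $\bar m_j=m_j+a\int_0^tm_j$, with $\bar m_{-1}=0$. By \eqref{avg} and the weighted bounds for the multipliers,
$$m_j\lesssim\eps\jt^{-1+C\delta}+\eps_1\bar m_j+\jt^{C\delta}\bar m_{j-1}.$$
We absorb $\eps_1m_j$ and apply Gronwall's inequality, noting that $e^{C\eps_1at}\lesssim\jt^\delta$. Induction on $j$, interpolation and \eqref{S1} give
\begin{equation}\label{Gloc}
\|\jr^{-s}G\|\la\jt^{-1},\qquad\|\jr^{-\frac12}G\|+|G|\la\jt^{-\frac12}.
\end{equation}
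It follows that $\|n\|+\|[G^2]\|\la\jt^{-1/2}$. The constraint gives $\nabla\cdot V=-\nabla\cdot((\cof F-I)^\top V)$. Hence also $\|V-v\|\la\jt^{-1/2}$.

\emph{Step 3: the potentials and the memory terms.} We claim that for $\gamma\in\{\frac12,1\}$,
\begin{equation}\label{pot}
\|n\|\la\jt^{-\gamma}\quad\Longrightarrow\quad\||\nabla|^{-s}(v,g)\|\la\jt^{1-\gamma},\qquad\|J\|\la\jt^{-\gamma}.
\end{equation}
At $t=0$, the fields $Z^\alpha(v,g)$ are $O(\eps)$ in $\dot H^{-s}$. For spatial vector fields, this follows from Lemma \ref{static} and the embedding $\jr^{-s}L^2\subset\dot H^{-s}$. Time derivatives are then read off from \eqref{W1}. The source in \eqref{W1} is a divergence, so Lemma \ref{semi} gives the first conclusion.

For the second, integrate \eqref{W1} in time:
$$J=a\nabla\Delta^{-1}(v-v(0))-a\mu\cT(G-G(0))-a\int_0^t\cT(n+N_1)\,dt'.$$
After applying $Z^\alpha$, use this formula for frequencies above $\jt^{-1}$. For lower frequencies, use $J=a\int_0^tg$ and the first conclusion. This proves \eqref{pot}.

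Take $\gamma=\frac12$. By \eqref{rec}, $\|G-h\|+\|\widetilde B\|\la\jt^{-1/2}$. Then \eqref{plow} and \eqref{Gloc} give $\|N_0\|\la\jt^{-1}$. To estimate $\cA[G^2]$, we use that the waves pass each point only once. By \eqref{Wr},
$$\Big\|\int_0^t|h|_j^2dt'\Big\|_{L^2}^2\le\sup_y\Big(\jr\int_0^t|h|_j^2dt'\Big)\int_0^t\|\jr^{-\frac12}h\|_j^2dt'\lesssim\eps^4\jt^{C\delta}.$$
Moreover, $|G-h|_j^2$ is $O(\eps\jt^{-1+C\delta})$ in $L^2$. So \eqref{avg} gives $\|\cA[G^2]\|\la\jt^{-1}$. We may therefore take $\gamma=1$ in \eqref{pot}, and we obtain
\begin{equation}\label{mem}
\|(n,J,\widetilde B,\cA G)\|\la\jt^{-1},\qquad\||\nabla|^{-s}(v,g)\|\la1 .
\end{equation}

\emph{Step 4: the null forms.} Let $\bar\partial=\nabla+\omega\partial_t$. Each null form in Subsection 2.2 is bounded by $|\bar\partial\phi||\partial\psi|+|\partial\phi||\bar\partial\psi|$, where $\partial=(\partial_t,\nabla)$. We also have
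$$\jt|\bar\partial Y_\alpha|\lesssim|Y_\alpha|_1+\js|G_\alpha| .$$
By \eqref{Wr}, \eqref{S1} and the bounds for $G-h$ and $V-v$,
$$|(V,G)|\la\jr^{-\frac12}\big(\js^{-\frac12}+\jt^{-\frac12}\big).$$
Use both inequalities for $r\le2\jt$, and only the second for $r\ge2\jt$. This gives $|\bar\partial Y_\alpha|\lesssim\eps\jr^{-1/2}\jt^{-1/2+C\delta}$. Since $\|\jr^{-1/2}(V,G)\|\la\jt^{-1/2}$, the null forms are $\la\jt^{-1}$ in $L^2$. By \eqref{ftilde}, \eqref{rec} and \eqref{mem},
\begin{equation}\label{null}
\|(\tr G,\,G-g,\,G-h,\,\widetilde f,\,\widetilde p)\|\la\jt^{-1}.
\end{equation}
Now $\nabla(V-v)=\partial_t\nabla^2\Delta^{-1}\tr G$. By \eqref{S4} and \eqref{S1}, and by interpolation with $\|V-v\|\la\jt^{-1/2}$,
\begin{equation}\label{Vv}
\|\nabla(V-v)\|\la\jt^{-1},\qquad|\nabla(V-v)|\la\jt^{-\frac32},\qquad|V-v|\la\jt^{-\frac34}.
\end{equation}

\emph{Step 5: integrability of the sources.} Apply Lemma \ref{KSlem} to $|\nabla|^{-s}$ of the system \eqref{W1}. By \eqref{mem}, $\mu t\||\nabla|^{1+\delta}v\|\la1$. Splitting frequencies at $\jt^{-1}$ and using \eqref{Vv}, we get $\mu\|\nabla V\|\la\jt^{-1}$.

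The part of $N_2$ containing $b$ or $p^\flat$ is controlled by $e^{-at/2}\jt^{-1}\|\jr^{-1/4}G\|$, in view of \eqref{S4} and \eqref{plow}. Every other term in $N_1$ and $N_2$ is the product of an entry of some $G_\beta$ with a factor that is $\la\jt^{-1}$ in $L^2$. Thus, at any time,
\begin{equation}\label{src}
|G|\la\jt^{-\gamma}\quad\Longrightarrow\quad\|(N_1,N_2)\|\la\jt^{-1-\gamma}+e^{-at/2}\jt^{-\frac54}.
\end{equation}
By \eqref{Gloc}, we may always take $\gamma=\frac12$.

\emph{Step 6: the sharp bounds.} The sources in \eqref{W2} are now integrable in time. Lemma \ref{semi} gives $\|W\|_j\lesssim\eps$ without any growth. For frequencies above $a$ we use the decay in Lemma \ref{semi}. For frequencies below $a$ we use \eqref{mem}. This yields
\begin{equation}\label{dec}
\|W(t)\|_j\lesssim\eps e^{-at/40}+\eps\jt^{-1+C\delta}+\int_{t/2}^t\|(N_1,N_2)\|_{j+1}\,dt' .
\end{equation}
Together with \eqref{at}, this shows that $at\|W\|_j\lesssim\eps$. Lemma \ref{KSlem} then gives $\|\js\nabla W\|_j\lesssim\eps$, again without growth. Hence
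\begin{equation}\label{sharp}
|W|_\ell\lesssim\eps\jt^{-\frac12},\qquad|\nabla W|_\ell\lesssim\eps\jr^{-\frac12}\js^{-1}.
\end{equation}
Combining these bounds with \eqref{mem}, \eqref{null} and \eqref{Vv}, we improve all of \eqref{boot} except the bound for $Y$. We also get $\|(V,G,B)\|_\ell\lesssim\eps$.

For $Y$, split the frequencies at $\jt^{-4}$ and $\jt^{-1/4}$. In the lowest range use \eqref{Yq}. In the middle range use $\|G-g\|\la\jt^{-1}$ and $\||\nabla|^{-s}g\|\la1$. In the highest range use $|G|\la\jt^{-1/2}$. Bernstein's inequality gives $|Y|\la\jt^{-1/4}$.

\emph{Step 7: late times.} If $L$ is large, then $e^{-at/40}\lesssim\jt^{-2}$ on $[T_*/8,T_*]$. On this interval, \eqref{dec} and \eqref{null} give $\|(W,G)\|\la\jt^{-1/2}$. Interpolating with the first bound in \eqref{Gloc} and using \eqref{S1}, we get $|G|\la\jt^{-3/4}$. In particular, $\|[G^2]\|\la\jt^{-5/4}$.

Now let $t\ge T_*/4$. By \eqref{src} and \eqref{dec}, $\|W\|\la\jt^{-3/4}$. By \eqref{avg}, $\|\cA[G^2]\|+\|n\|\la\jt^{-5/4}$. Insert \eqref{rec} into $\tau\circ X=FAF^\top-I$. The linear terms in $J$ cancel, and we find
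$$\|\tau\circ X-h-h^\top\|\la\jt^{-\frac54}.$$
For $r\ge t/2$, \eqref{S1} gives $|\nabla W|\la\jt^{-5/4}$. For $r\le t/2$, \eqref{sharp} gives $|\nabla W|\lesssim\eps\jt^{-1}$. Together with \eqref{Vv}, this shows that $|\nabla_x(u,\tau)|\lesssim\eps\jt^{-1}\lesssim\eps a$. Proposition \ref{low} is proved. \qed

\subsection{Energy Estimate after the Relaxation Time}

We return to Eulerian coordinates. Write $U=(u,\tau)$, $\sigma=I+\tau$ and $D_t=\partial_t+u\cdot\nabla$. All unmarked norms in this subsection are $L^2$ norms.

Since $\mu$ may be arbitrarily small, we need an energy that does not use the viscosity. Taking the divergence of the stress equation is a classical way to obtain one; see \cite{RHN}. Let $U$ solve \eqref{OB}, and let $U'=(u',\tau')$, with $\tau'$ symmetric and $\nabla\cdot u'=0$, solve
\begin{equation}\label{linE}
\begin{cases}
D_tu'+\nabla p'-\mu\Delta u'-\nabla\cdot\tau'=f_1,\\
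D_t\tau'+a\tau'-\nabla u'\sigma-\sigma\nabla u'^\top=f_2 .
\end{cases}
\end{equation}
Define $w=\nabla\cdot\tau'$, $\Xi=\sigma_{jk}\partial_j\partial_k\tau'-\nabla w\,\sigma-\sigma\nabla w^\top$, and
$$\mathcal F[U']=\|\nabla w\|^2+\|\Xi\|^2+\int\sigma_{jk}\,\partial_j\nabla u':\partial_k\nabla u'\,dx .$$

\begin{lem}\label{Eul}
If $\|U\|_{W^{1,\infty}}$ is small, then $\mathcal F[U']\approx\|\nabla^2U'\|^2$ and
\begin{align*}
&\frac d{dt}\mathcal F[U']+ca\|\nabla^2\tau'\|^2+c\mu\|\nabla^3u'\|^2\\
&\qquad\lesssim\|\nabla^2U'\|\Big(\|U\|_{W^{1,\infty}}\|\nabla U'\|_{H^1}+\big\||\nabla^2U||\nabla U'|\big\|+\|(f_1,f_2)\|_{H^2}\Big).
\end{align*}
\end{lem}

\begin{proof}
Since $\sigma$ is close to $I$, we have $\|\nabla^2\tau'\|\lesssim\|\Xi\|+\|\nabla w\|$. This gives the equivalence. Let $\mathcal O$ denote any term whose $L^2$ norm is bounded by the bracket in the statement. Using $\nabla\cdot u'=0$ and $|D_t\sigma|\lesssim|\nabla u|+|\tau|$, we find
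\begin{gather*}
(D_t+a)\nabla w=\sigma_{jk}\partial_j\partial_k\nabla u'+\mathcal O,\qquad(D_t+a)\Xi=\mathcal O,\\
(D_t-\mu\Delta)\partial_j\nabla u'+\partial_j\nabla^2p'=\partial_j\nabla w+\mathcal O .
\end{gather*}
Test these equations with $\nabla w$, $\Xi$ and $\sigma_{jk}\partial_k\nabla u'$, respectively. The coupling terms cancel after an integration by parts, up to a term containing $\nabla\sigma$.

In the pressure term, the same integration by parts leaves $O(\|\nabla\tau\|_{L^\infty}\|\nabla^2p'\|\|\nabla^2u'\|)$. This is acceptable, because $\Delta p'=\nabla\cdot(w+f_1)-\tr(\nabla u\nabla u')$. The viscous term gives the stated dissipation, up to $C\mu\|\nabla\tau\|_{L^\infty}^2\|\nabla^2u'\|^2$.
\end{proof}

\begin{lem}\label{damped}
Let $a=1$ and $\mu\le1$. There are absolute constants $c_0,c_1>0$ and a functional $E\approx\|U\|_{H^3}^2$ such that
$$E'+c_1\big(\|\tau\|_{H^3}^2+\|\nabla u\|_{H^2}^2\big)\le0\qquad\text{whenever }\|U\|_{W^{1,\infty}}\le c_0 .$$
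\end{lem}

\begin{proof}
The field $U'=\partial_iU$ solves \eqref{linE} with sources quadratic in $\nabla U$. By the Gagliardo--Nirenberg inequality, the bracket in Lemma \ref{Eul} is $O(\|U\|_{W^{1,\infty}}\|\nabla U\|_{H^2})$. Put
$$E=\|u\|^2+\tfrac12\|\tau\|^2+\sum_i\mathcal F[\partial_iU]-\varsigma\sum_{|\beta|\le2}\langle\partial^\beta\tau,\nabla\partial^\beta u\rangle .$$
The first three terms dissipate $c(\|\tau\|_{H^3}^2+\mu\|\nabla u\|_{H^3}^2)$. The derivative of the last term is at most
$$-\tfrac\varsigma2\|\nabla u\|_{H^2}^2+C\varsigma\big(\|\tau\|_{H^3}^2+\mu\|\nabla u\|_{H^3}^2\big),$$
apart from nonlinear terms. All nonlinear terms are bounded by $C\|U\|_{W^{1,\infty}}(\|\tau\|_{H^3}^2+\|\nabla u\|_{H^2}^2)$. Choose $\varsigma$ small, and then $c_0$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Positive parameters.} Let $a,\mu>0$. By Proposition \ref{low} and continuity, the solution exists on $[0,T_*]$ and satisfies \eqref{boot} there. On this interval, Proposition \ref{low} gives \eqref{T1}, the first part of \eqref{T2}, and
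\begin{equation}\label{tight}
|U(t,x)|\lesssim\eps\langle x\rangle^{-\frac12}.
\end{equation}
We also have $|\tau\circ X-b|\lesssim\eps\jt^{-1/2}$ and $|b\circ X-b|\lesssim\eps|Y|$. This gives the second part of \eqref{T2}.

The rescaled field $U^*(t,x)=U(t/a,x/a)$ solves \eqref{OB} with parameters $(1,a\mu)$. By \eqref{late}, $\|U^*\|_{W^{1,\infty}}\lesssim\eps$ on $[aT_*/2,aT_*]$. On this interval we also have $E\lesssim\eps^2a^{d-6}$ and $\|u^*\|_{L^2}^2\lesssim\eps^2a^d$. Lemma \ref{damped} gives
$$E'+c_2E\lesssim\|u^*\|_{L^2}^2$$
with an absolute constant $c_2>0$. The interval has length $\frac L2\log(e/a)$. Taking $L\ge12/c_2$, we conclude that $E(aT_*)\lesssim\eps^2a^d$.

Since $H^3\subset W^{1,\infty}$, Lemma \ref{damped} and continuity show that $E$ is nonincreasing from that time on. So the solution is global. For $t\ge T_*$,
$$\|\nabla^jU(t)\|_{L^2}\lesssim\eps a^j\quad(j\le3),\qquad\|U(t)\|_{L^\infty}\lesssim\eps a^{d/2}.$$
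This proves \eqref{T1} and \eqref{T2} for all $t$.

\emph{Vanishing parameters and uniqueness.} By \eqref{T1} and the equations, the solutions are precompact in the topology of locally uniform convergence. Passing to the limit, we obtain solutions for $a=0$ or $\mu=0$. They satisfy \eqref{T1}, \eqref{T2} and \eqref{tight}, where $T_*=\infty$ if $a=0$.

Let $\widetilde U\in L^\infty_{\rm loc}H^3$ be another solution with the same data and parameters. Then $U'=\widetilde U-U$ solves \eqref{linE} with
$$\|(f_1,f_2)\|_{H^2}\lesssim\|\widetilde U\|_{H^3}\|U'\|_{H^2}.$$
Lemma \ref{Eul}, the $L^2$ estimate for \eqref{linE}, and Gronwall's inequality give $U'=0$.

\emph{The limit.} Let $(a,\mu)\to(0,\mu_0)$. By compactness and uniqueness, $U^{a,\mu}\to U^{0,\mu_0}$ locally uniformly. Since $T_*\to\infty$, \eqref{tight} makes this convergence uniform on $[0,T]\times\mathbb R^d$ for each fixed $T$. For $t\ge T$, \eqref{T2} bounds the difference in \eqref{T3} by $C\eps(T^{-1/5}+a)$ in $L^\infty$. This proves \eqref{T3} in $L^\infty$. Interpolation with \eqref{T1} gives it in $W^{1,\infty}$. \qed

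\end{document}
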